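\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Claim}[2]{\par\medskip\noindent{\bf (#1) Claim: }{\em #2}\par\medskip\noindent}
\newcommand{\DD}{\hbox{-}}
\newcommand{\mul}{\operatorname{mul}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Grow}{\operatorname{Grow}}
\newtheorem{thm}{}[section]

\title{Sparsest spanners of chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges of an $n$-vertex chordal graph must be kept, if no distance is to grow by a factor of more than $t$?
In 1989, Peleg and Sch\"affer showed that the answer is $\Theta(n^{3/2})$ for $t=2$ and $\Theta(n)$ for $t\ge 5$.
For $t=3$ and $t=4$ their upper bound was $O(n\log n)$, and it has remained open whether linearly many edges suffice.

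We settle both cases. The answer is $\Theta(n\log n/\log\log n)$ for $t=3$, and $\Theta(n\alpha(n))$ for $t=4$, where $\alpha$ is the
inverse Ackermann function. We also solve the additive version of the problem: for every integer $t\ge 2$, the order of magnitude is
the same if we insist that no distance grows by more than $t-1$.
\end{abstract}

\section{Introduction}

All our graphs are finite and simple. We write $|G|$ for the number of vertices of $G$, and $d_G$ for distance in $G$.
A spanning subgraph $H$ of $G$ is
\begin{itemize}
\item a {\em multiplicative $t$-spanner}, or a spanner of {\em stretch} $t$, if $d_H(u,v)\le t\,d_G(u,v)$ for all $u,v$;
\item an {\em additive $k$-spanner} if $d_H(u,v)\le d_G(u,v)+k$ for all $u,v$.
\end{itemize}
A graph is {\em chordal} if all its induced cycles are triangles. Distances in a connected chordal graph agree, up to an error of two,
with the distances in some tree~\cite{bcd}, and so we should expect it to have very sparse spanners. But the tree need not be a subgraph.
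How many edges do we really need?

Let $\mul_t(n)$ be the least integer $m$ such that every $n$-vertex chordal graph has a multiplicative $t$-spanner with at most $m$ edges,
and define $\add_k(n)$ in the same way for additive $k$-spanners. An additive $k$-spanner has stretch $k+1$, and so
$\mul_{k+1}(n)\le \add_k(n)$. Chordal graphs were one of the classes studied by Peleg and Sch\"affer in their original paper on
graph spanners, where they proved:

\begin{thm}\label{ps}
{\bf Theorem \cite{ps}:} $\mul_2(n)=\Theta(n^{3/2})$, $\mul_3(n)=O(n\log n)$, and $\mul_5(n)=O(n)$.
\end{thm}

The last two bounds were later made additive. Chepoi, Dragan and Yan~\cite{cdy} proved the first statement below, and showed that
$\add_3(n)=O(n\log n)$. The second statement is due to Dragan, Yan and Lomonosov~\cite{dyl} and to Dourisboure, Dragan, Gavoille and Yan~\cite{ddgy}.

\begin{thm}\label{known}
{\bf Theorem \cite{cdy,ddgy,dyl}:} $\add_4(n)\le 2n-2$, and $\add_2(n)=O(n\log n)$.
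\end{thm}

That leaves stretch three and four, and additive error two and three. Is the logarithm needed there, or are linearly many edges enough?
As far as we know, in all four cases the best bounds until now were $\Omega(n)$ and $O(n\log n)$. It turns out that neither is the truth.
Our main results are:

\begin{thm}\label{main3}
{\bf Theorem:} $\mul_3(n)$ and $\add_2(n)$ are both $\Theta(n\log n/\log\log n)$.
\end{thm}

\begin{thm}\label{main4}
{\bf Theorem:} $\mul_4(n)$ and $\add_3(n)$ are both $\Theta(n\alpha(n))$.
\end{thm}

Here $\alpha$ is the inverse Ackermann function, which we take in the following form. For positive integers $x$, let $F_0(x)=x+1$,
and let $F_{r+1}(x)$ be the result of applying $F_r$ a total of $x$ times, starting from $x$. Thus $F_1(x)=2x$ and $F_2(x)=x2^x$;
and $F_r(x)$ exceeds $x$, is increasing in $x$, and is non-decreasing in $r$. Let $\alpha(n)$ be the least $k\ge 1$ with $F_k(k)>n$.

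What about additive error one? This is easier:

\begin{thm}\label{one0}
{\bf Theorem:} $\add_1(n)\le 2n^{3/2}$.
\end{thm}

Since a spanner of a connected graph is connected, these five theorems determine the order of magnitude of both functions in every case:
\[
\begin{array}{c|cccc}
 & k=1 & k=2 & k=3 & k\ge 4\\ \hline
\add_k(n)\text{ and }\mul_{k+1}(n) & n^{3/2} & n\log n/\log\log n & n\alpha(n) & n
\end{array}
\]

Let us mention some related work. Corneil, Dragan, K\"ohler and Xiang~\cite{cdkx} showed that connected chordal graphs need an unbounded number of
spanning trees, if every distance is to be approximated with additive error three in one of the trees. That does not
bound the number of edges of a spanner from below, but an implication runs the other way, by taking the union of the trees. For instance,
\ref{main3} shows that for additive error two, $\Omega(\log n/\log\log n)$ trees can be necessary, while $O(\log n)$ suffice~\cite{dyl}.
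Functions like ours have also appeared for geometric intersection graphs. Conroy and T\'oth~\cite{ct} proved an
$\Omega(n\log n/\log\log n)$ lower bound for stretch two, for homothets of a convex body in the plane; and Chan and Huang~\cite{ch} gave upper bounds
of inverse Ackermann type for string graphs, with large constant stretch.

In section~\ref{sec:elim} we reduce the construction of additive spanners to a condition on adjacent pairs, and prove \ref{one0}.
The upper bounds in \ref{main3} and \ref{main4} are proved in section~\ref{sec:upper}, and the two lower bounds in
sections~\ref{sec:three} and~\ref{sec:four}.

\section{Elimination trees}\label{sec:elim}

In a rooted tree, we write $u\succeq v$ if $u$ lies on the path between $v$ and the root, and say that $u$ is an {\em ancestor} of $v$, or is
{\em above} $v$, and that $v$ is a {\em descendant} of $u$, or is {\em below} $u$. We write $u\succ v$ if also $u\ne v$.
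A path is {\em vertical} if one of its ends (the {\em top}) is above the other (the {\em bottom}).

An {\em elimination tree} of a graph $G$ is a rooted spanning tree $T$ of $G$ such that:
\begin{itemize}
\item the ends of each edge of $G$ are comparable under $\succeq$; and
\item if $u\succ w\succeq v$ and $uv\in E(G)$, then $uw\in E(G)$.
\end{itemize}
The following is standard.

\begin{thm}\label{elim}
{\bf Lemma:} Every connected chordal graph $G$ has an elimination tree.
\end{thm}
\Proof
We use induction, and may assume that $|G|\ge 2$. By a theorem of Dirac~\cite{dirac}, there is a vertex $v$ whose neighbours form a clique.
Then $G\setminus v$ is connected and chordal, and so has an elimination tree. The neighbours of $v$ are pairwise comparable in this tree.
Make $v$ a child of the lowest of them. Every other neighbour of $v$ is above and adjacent to the parent of $v$, and so both conditions are preserved.
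This proves \ref{elim}.~\bbox

For the upper bounds we can treat each component separately. So, in this section and the next, $G$ is a connected chordal graph with $n$ vertices,
and $T$ is an elimination tree of $G$.

For $x\in V(G)$, the vertex $x$ and its descendants that are adjacent to it in $G$ form a subtree $T_x$ of $T$.
If $x\ne y$ and $T_x,T_y$ share a vertex $z$, then $x,y$ are adjacent, because we may assume that $x\succ y\succeq z$.
Let $p(v)$ be the highest ancestor of $v$ that is equal or adjacent to $v$; thus $p(v)\succ v$ unless $v$ is the root.
We call the edges $vp(v)$ {\em climbing edges}. Let $I_v$ be the vertical path between $p(v)$ and $v$. Then $I_v\subseteq T_{p(v)}$,
and consequently $p(y)\succeq p(v)$ for every $y\in I_v$.

We will join two vertices by letting both climb towards the root, so that an error arises only once, where they meet.
This device has been used for chordal graphs in~\cite{bcd,cdy}, and for tree-decompositions with bags of bounded diameter in~\cite{bs,ddgy}.
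We need it in the following form.

\begin{thm}\label{climb}
{\bf Lemma:} Let $w$ be the lowest common ancestor of $u,v$, and let $i,j\ge 0$ be minimum with $p^i(u)\succeq w$ and $p^j(v)\succeq w$. Then:
\begin{itemize}
\item for $\ell\ge 0$, every vertex $x$ with $d_G(u,x)\le \ell$ is below $p^\ell(u)$;
\item every path of $G$ between $u,v$ has a vertex $z\succeq w$, and $d_G(u,z)\ge i$ and $d_G(v,z)\ge j$ for every such $z$; in particular
$d_G(u,v)\ge i+j$; and
\item either $p^i(u)=p^j(v)$, or $\{p^i(u),p^j(v)\}=\{p(x),y\}$ for some vertex $x$ and some $y\in I_x$.
\end{itemize}
\end{thm}
\Proof
If $x\preceq s$, and $x'$ is a neighbour of $x$ that is not below $s$, then $x'\succ s$; so $x'$ is adjacent to $s$, and $x'\preceq p(s)$.
The first statement follows by induction on $\ell$. The same observation shows that, in any path of $G$, a vertex $z$ of minimum depth in $T$ is above
all the others. For a path between $u,v$ this gives $z\succeq w$. Since $w\preceq z\preceq p^{d_G(u,z)}(u)$, we have $d_G(u,z)\ge i$,
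and similarly $d_G(v,z)\ge j$.

For the third statement we may assume that $p^i(u)\succ p^j(v)\succeq w$. Then $i\ge 1$, and $x:=p^{i-1}(u)$ satisfies $x\prec w$; so $p^j(v)\in I_x$.
This proves \ref{climb}.~\bbox

The second and third statements immediately give:

\begin{thm}\label{reduce}
{\bf Lemma:} Let $H$ be a spanning subgraph of $G$ that contains the climbing edges. If $d_H(p(v),y)\le k$ for all $v\in V(G)$ and $y\in I_v$,
then $H$ is an additive $k$-spanner.
\end{thm}

We can now dispose of additive error one. As in the additive spanners of Aingworth, Chekuri, Indyk and Motwani~\cite{acim}, vertices of large degree are
handled by a small set that meets their neighbourhoods.

\begin{thm}\label{one}
{\bf Theorem:} $G$ has an additive $1$-spanner with at most $2n^{3/2}$ edges.
\end{thm}
\Proof
Make each vertex a {\em hub} independently with probability $q=n^{-1/2}$. Let $H$ contain every edge incident with a hub, and every edge $xz$ with $x\prec z$ such
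that no neighbour of $x$ strictly above $z$ is a hub. The expected number of edges of the first kind is at most $qn^2$, and of the second kind at most
$n\sum_{\ell\ge 0}(1-q)^\ell=n/q$. Fix the hubs so that $|E(H)|\le 2n^{3/2}$. The climbing edges belong to $H$.

Say that $z'$ is a {\em substitute} for $z$ if either $z'=z$, or $z'$ is a hub and $z\in T_{z'}$. Two distinct substitutes for $z$ are adjacent in $G$,
and hence in $H$, since one of them is a hub. Moreover, if $xz\in E(G)$ and $x\prec z$, then $x$ is adjacent in $H$ to a substitute for $z$.
In particular, the ends of each edge of $G$ have distance at most two in $H$.

Let $u,v,w,i,j$ be as in \ref{climb}. Since $p^i(u),p^j(v)$ are equal or adjacent in $G$, we have $d_H(u,v)\le i+j+2$. So we may assume that $d_G(u,v)=i+j$, and then
there exists $z\succeq w$ with $d_G(u,z)=i$ and $d_G(v,z)=j$. We claim that $u$ is within distance $i$ in $H$ of a substitute for $z$.
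This is clear if $i=0$. Otherwise, let $x=p^{i-1}(u)$; thus $x\prec z$. Some neighbour of $z$ has distance $i-1$ from $u$, and so is below $x$ by \ref{climb}.
Hence $xz\in E(G)$, and the claim follows. Similarly $v$ is within distance $j$ in $H$ of a substitute for $z$, and so $d_H(u,v)\le i+j+1$.
This proves \ref{one}, and hence \ref{one0}.~\bbox

\section{Additive error two and three}\label{sec:upper}

On a single vertical path the subtrees $T_x$ become intervals, and intervals are easy to handle. The next lemma is a variant of the one used by
Conroy and T\'oth~\cite{ct} for interval graphs.

\begin{thm}\label{interval}
{\bf Lemma:} For every vertical path $Q$ of $T$ there is a set $Z_Q\subseteq V(G)$ such that the trees $T_z\;(z\in Z_Q)$ cover $V(Q)$, and for each $x\in V(G)$ there are at most
three $z\in Z_Q$ with $T_x\cap T_z\cap Q\ne\emptyset$.
\end{thm}
\Proof
The trees $T_z\;(z\in V(Q))$ cover $V(Q)$; let $Z_Q$ be a smallest set with the covering property. Each $T_z$ meets $Q$ in a subpath, possibly empty. Suppose that four of these
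subpaths, with $z\in Z_Q$, meet $T_x$. Among the four, choose one that reaches highest, and one that reaches lowest. Together with $T_x\cap Q$ they cover
all four, contrary to the minimality of $Z_Q$. This proves \ref{interval}.~\bbox

Fix such a set $Z_Q$ for each $Q$. When building a subgraph $H$, to {\em attach $x$ to $Q$} means to add the edges $xz$, for all $z\in Z_Q\setminus\{x\}$ with
$T_x\cap T_z\cap Q\ne\emptyset$. These are edges of $G$, and there are at most three of them. If $x,y$ are both attached to $Q$, and
$T_x\cap T_y\cap Q\neq\emptyset$, then $d_H(x,y)\le 2$.

Next we cut up $T$ according to the sizes of its subtrees; for $b=2$ this is the decomposition of Harel and Tarjan~\cite{ht}. Let $b\ge 2$ be an integer. The {\em rank}
of a vertex $v$ with $s$ descendants (counting $v$) is $\rk(v)=\lfloor\log_b s\rfloor$. Ranks do not decrease as we move up $T$. A {\em piece} is a maximal subtree of $T$ whose
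vertices all have the same rank, and a {\em branch} is a maximal vertical path in a piece. A vertical path meets at most one piece of each rank.
Each piece has fewer than $b$ branches: for if its rank is $j$, the bottoms of its branches have disjoint sets of descendants, each of size at least $b^j$, while its top
has fewer than $b^{j+1}$ descendants.

\begin{thm}\label{upper3}
{\bf Theorem:} For every integer $b\ge 2$, $G$ has an additive $2$-spanner with at most $n(3b+3\log_b n+4)$ edges. Consequently
$\add_2(n)=O(n\log n/\log\log n)$.
\end{thm}
\Proof
Start with the climbing edges. Attach each vertex to every branch that contains it. For each vertex $v$, and each piece $R$ that meets $I_v$, attach $p(v)$ to one branch of
$R$ that includes $I_v\cap R$. The resulting graph $H$ has at most $n+3bn+3n(1+\log_b n)$ edges.

If $y\in I_v$, then $p(v)$ is attached to a branch $Q$ containing $y$, and so is $y$. Since $y\in T_y\cap T_{p(v)}\cap Q$, it follows that $d_H(p(v),y)\le 2$.
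By \ref{reduce}, $H$ is an additive $2$-spanner. For the last statement, take $b=\lceil\sqrt{\log n}\,\rceil$ when $n$ is large. This proves \ref{upper3}.~\bbox

For additive error three, $p(v)$ cannot afford an edge for every rank that occurs in $I_v$. On the other hand there are few pieces of large rank, and so each of
them can afford many edges. To exploit this we need a lopsided version of the interval shortcuts of Yao~\cite{yao} and of Alon and Schieber~\cite{as}.

\begin{thm}\label{labels}
{\bf Lemma:} Let $k\ge 1$, and let $J=\{k,k+1,\ldots,F_k(k)-1\}$. There are sets of integers $A_i\;(i\in J)$ and $B_j\;(j\in J)$ such that:
\begin{itemize}
\item $|A_i|\le k+1$, and all members of $A_i$ are at most $i$;
\item $|B_j|\le j(j+1)$, and all members of $B_j$ are at least $j$; and
\item $A_i\cap B_j\ne\emptyset$ whenever $j\le i$.
\end{itemize}
\end{thm}
\Proof
For $0\le r\le k$, let $S_r=\{k,F_r(k),F_r(F_r(k)),\ldots\}$. Thus $S_0$ contains all integers that are at least $k$. For $r<k$ we have $S_{r+1}\subseteq S_r$, and
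if $x\in S_{r+1}$ then exactly $x$ members of $S_r$ lie in $[x,F_{r+1}(x))$.
For each $r\in\{0,\ldots,k\}$, put into $A_i$ the largest member of $S_r$ that is at most $i$, and put into $B_j$ the first $j$ members of $S_r$ that are at least $j$.
The first two statements hold, since $k\le j$.

Let $j\le i$, and choose $r\le k$ maximum such that $S_r$ meets $[j,i]$. If $r=k$, then $k$ is the only member of $S_r$ in $[j,i]$. If $r<k$, then $[j,i]$ lies strictly between
two consecutive members $x,F_{r+1}(x)$ of $S_{r+1}$, and $x<j$. In either case $[j,i]$ contains at most $j$ members of $S_r$, and so the largest of them belongs to $A_i\cap B_j$.
This proves \ref{labels}.~\bbox

\begin{thm}\label{upper4}
{\bf Theorem:} $G$ has an additive $3$-spanner with at most $4n\alpha(n)+O(n)$ edges.
\end{thm}
\Proof
Define ranks with $b=2$. Then every piece is a vertical path. The tops of distinct pieces of rank $j$ are incomparable, and so there are at most $n/2^j$ such pieces.
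Let $k=\alpha(n)$, and take the sets of \ref{labels}; all ranks are less than $F_k(k)$.
For $h\ge \rk(v)$, let $v^h$ be the highest ancestor of $v$ with rank at most $h$. If $\rk(v)\le h<\rk(p(v))$, then $v^h$ is a vertex of $I_v$ different from $p(v)$, and so
it is adjacent to $p(v)$.

For a vertex $y$ of rank $j\ge k$, let $B(y)=\{h\in B_j:h<\rk(p(y))\}$. We form $H$ from the climbing edges as follows.
\begin{itemize}
\item Attach each vertex to its own piece.
\item For each $v$, attach $p(v)$ to every piece of rank less than $k$ that meets $I_v$.
\item For each $v$ such that $i:=\rk(p(v))-1$ is at least $k$, join $p(v)$ to $v^h$ for every $h\in A_i$ with $h\ge\rk(v)$.
\item For each piece $Q$ of rank $j\ge k$, and each nonempty set $B$ that equals $B(y)$ for some $y\in Q$, let $z$ be the lowest vertex of $Q$ with $B(z)=B$.
Join $p(z)$ to $z^h$ for every $h\in B$, and to every $y\in Q$ with $B(y)=B$.
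\end{itemize}
In the last step $\rk(p(z))>j$, because $B\ne\emptyset$; so each such $y$ is a vertex of $I_z$ different from $p(z)$. Thus $H$ is a subgraph of $G$.
The sets $B(y)$ with $y\in Q$ are initial segments of $B_j$, and so the last step adds at most $|Q|+|B_j|^2$ edges for $Q$. Hence
\[
|E(H)|\le n+3n+3kn+(k+1)n+n+n\sum_{j\ge 1}\frac{j^2(j+1)^2}{2^j}=4kn+O(n).
\]

By \ref{reduce}, it remains to show that $d_H(p(v),y)\le 3$ when $y\in I_v$. Let $Q$ be the piece containing $y$, and let $j$ be its rank.
If $j<k$, or if $\rk(p(v))=j$, then $p(v)$ and $y$ are both attached to $Q$, and $d_H(p(v),y)\le 2$. So we may assume that $k\le j\le i$, where $i=\rk(p(v))-1$.
Choose $h\in A_i\cap B_j$. Then
\[
\rk(v)\le j\le h\le i<\rk(p(v))\le\rk(p(y)),
\]
and so $h\in B(y)$. Let $z$ be the lowest vertex of $Q$ with $B(z)=B(y)$. Both $v$ and $z$ are below $y$, and so $v^h=y^h=z^h$. Therefore
$p(v)\DD v^h\DD p(z)\DD y$ is a walk in $H$. This proves \ref{upper4}.~\bbox

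\section{Spiders, and stretch three}\label{sec:three}

Both lower bounds use graphs of the following kind. Let $T$ now be a rooted tree with all its leaves at the same depth. We call its vertices {\em nodes}. The {\em height} of a node
is its distance from the leaves below it, and $T[t]$ is the subtree formed by the descendants of $t$.

A {\em spider} $s$ consists of a node $r(s)$ of positive height, its {\em root}, and a nonempty set of leaves below $r(s)$, its {\em feet}, no two of which are below the same child of $r(s)$.
The path between $r(s)$ and a foot is a {\em leg} of $s$; we regard legs of different spiders as different. Let $T_s$ be the union of the legs. The {\em height} of $s$ is that of its root, and $s$ {\em uses}
the children of $r(s)$ that belong to $T_s$. For a leaf $v$, let $T_v$ be the one-node tree $v$, and let $r(v)=v$.

A {\em spider system} is such a tree $T$ with a family of spiders. Its {\em graph} has as vertices the leaves and the spiders, and distinct $x,y$ are adjacent if $T_x,T_y$ share a node.
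Thus the neighbours of a leaf are the spiders that have it as a foot. This graph is chordal, as is every intersection graph of subtrees of a tree~\cite{gavril}.
We will often use the Helly property, that three pairwise intersecting subtrees of a tree have a common node. We also need:

\begin{thm}\label{spider}
{\bf Lemma:} If $s$ is a spider and $t\ne r(s)$ is a node of $T_s$, then $t$ lies in a unique leg of $s$, and $T_s\cap T[t]$ is the part of that leg below $t$.
If $x,y$ are adjacent, then $T_x\cap T_y$ is a vertical path, unless $x,y$ are spiders with the same root and there are two children that they both use.
\end{thm}
\Proof
The first statement holds since different legs of $s$ pass through different children of $r(s)$. For the second, $T_x\cap T_y$ is a subtree, and $r(x),r(y)$ are comparable.
If $r(x)\succ r(y)$, then $r(y)\in T_x$ and $T_y\subseteq T[r(y)]$, so the intersection lies in a leg of $x$. If $r(x)=r(y)$ and at most one child is used by both,
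then again it lies in a leg of $x$. This proves \ref{spider}.~\bbox

For stretch three we choose the spiders at random. Each leaf will be a foot of many spiders of each height, and it will cost a constant fraction of an edge, on average, to connect
one leaf to the spiders of one height.

\begin{thm}\label{lower3}
{\bf Theorem:} For all sufficiently large integers $d$, there is a chordal graph $G$ with $|G|\le 2d^{9d}$, such that every multiplicative $3$-spanner of $G$ has at least $d|G|/192$ edges.
\end{thm}
\Proof
Let $K=d^2$, $D=d^3$ and $b=d^9$. Let $T$ be the complete $b$-ary tree of height $d$; it has $N=b^d$ leaves. For each node $t$ of height $h\ge 1$, take $b^h/d$ {\em candidates} with root $t$.
Each is a sequence of $D$ {\em entries}, chosen uniformly from the leaves below $t$, and all choices are independent. There are $N/d$ candidates of each height, and so $N$ in all.
A candidate whose entries lie below $D$ different children of its root becomes a spider, with its entries as feet; the others are discarded.

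\Claim{1}{With positive probability there are at least $N/2$ spiders, and the following hold:
\begin{itemize}
\item[{\rm(a)}] each leaf is a foot of at most $6K$ spiders of each height;
\item[{\rm(b)}] for distinct spiders $x,u$ with the same root, at most $6K$ children are used by both;
\item[{\rm(c)}] for spiders $x,u$ with $r(x)\succ r(u)$, there are at most $6K$ spiders $a\ne x$ with $r(a)=r(x)$ that share a foot with $u$ and use two children that are used by $x$.
\end{itemize}}
A candidate is discarded with probability at most $D^2/b=d^{-3}$. By Markov's inequality, the probability that more than $N/2$ are discarded is at most $2d^{-3}$.

A sum of independent indicator variables, with expectation at most $K$, is at least $6K$ with probability at most $K^{6K}/(6K)!\le 2^{-6K}$. We bound each of the three quantities by such a sum.
For (a), the number of times a given leaf occurs as an entry at height $h$ has expectation $(b^h/d)Db^{-h}=K$.
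For (b), fix two candidates $x,u$, and condition on the entries of $x$, assuming that $x$ is a spider. The number of entries of $u$ below children used by $x$ has expectation at most $D^2/b\le K$.
For (c), fix $x,u$ and condition on their entries, assuming that both are spiders. Let $x$ have height $h$. If $a$ is counted, then one entry of $a$ is a foot of $u$, and an entry in a
different position is below a child used by $x$. For each candidate $a\ne x$ with root $r(x)$, this event has probability at most $D^2(D/b^h)(D/b)$, and these events are independent.
There are at most $b^h/d$ such candidates, so the expected number of events that occur is at most $D^4/(bd)=K$.

Hence the probability that one of (a), (b), (c) fails is at most $3N^22^{-6K}=3d^{18d}2^{-6d^2}$, which tends to zero. This proves (1).

\bigskip

Fix spiders as in (1), and let $G$ be the graph of the system; so $|G|\le 2N$. Let $H$ be a multiplicative $3$-spanner of $G$, with $m$ edges. An {\em arc} is an ordered pair of vertices adjacent in $H$.
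A {\em demand} is a pair $(v,u)$ where $u$ is a spider and $v$ is one of its feet. There are at least $ND/2$ demands.

\Claim{2}{There are at most $48Km$ demands.}
For each demand $(v,u)$, choose a path of $H$ from $v$ to $u$ of length at most three. Let $a$ be the neighbour of $v$ on this path, and $x$ the neighbour of $u$. Thus $a$ is a spider with foot $v$.
Let $t=r(u)$, and let $c$ be the child of $t$ above $v$. There will be four cases. In each we charge the demand to an arc, in such a way that each of the $2m$ arcs is charged at most $6K$ times in that case.

First, suppose that $T_x$ meets $T[c]$. Charge $(x,u)$. Given this arc, there is at most one possibility for $c$ if $r(x)\ne t$, by \ref{spider}, and at most $6K$ if $r(x)=t$, by (b).
Since $u$ and $c$ determine $v$, the arc is charged at most $6K$ times.

In the other three cases $T_x$ is disjoint from $T[c]$. Then $x\ne v,a$, so the path is $v\DD a\DD x\DD u$. Since $T_a$ contains $v$ and meets $T_x$, it contains $t$.
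The second case is that $r(a)=t$. Charge $(v,a)$. This arc determines $v$ and $t$, and (a) leaves at most $6K$ possibilities for $u$.

So we may assume that $r(a)\succ t$. Then every node of $T_a\cap T_u$ other than $t$ lies in $T[c]$. The trees $T_a,T_x,T_u$ pairwise intersect, and so $t\in T_x$ by the Helly property.
The third case is that $T_a\cap T_x$ is a vertical path. Its bottom is $t$, since $c$ is the only child of $t$ in $T_a$. Charge $(a,x)$. This arc determines $t$, and so it determines $v$, the only foot of $a$
below $t$; and again (a) leaves at most $6K$ possibilities for $u$.

In the remaining case, \ref{spider} implies that $r(a)=r(x)$, and that two children are used by both $a$ and $x$. Charge $(x,u)$. Given this arc, (c) leaves at most $6K$ possibilities for $a$, and $v$ is the
only foot of $a$ below $t$. This proves (2).

\bigskip

From (2), $m\ge ND/(96K)=Nd/96\ge d|G|/192$. This proves \ref{lower3}.~\bbox

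Suppose that $G$ is chordal, $|G|\le n$, and every multiplicative $t$-spanner of $G$ has at least $\gamma|G|$ edges. By taking $\lfloor n/|G|\rfloor$ disjoint copies of $G$ and adding isolated vertices,
we see that $\mul_t(n)\ge\gamma n/2$. The largest $d$ with $2d^{9d}\le n$ is $\Theta(\log n/\log\log n)$, and so \ref{upper3} and \ref{lower3} together prove \ref{main3}.

\section{Stretch four}\label{sec:four}

In view of \ref{upper4}, a chordal graph that needs many edges per vertex at stretch four must be enormous. We build one by a double recursion, in the tradition of the lower bound of Hart and Sharir~\cite{hs} for
Davenport--Schinzel sequences. The heights of the spiders will themselves be arranged in a tree.

Let us say a {\em schedule} is a rooted tree $R$ with vertex set $\{1,\ldots,L\}$ for some $L$, such that for each $j$, the set $\beta(j)$ of descendants of $j$ in $R$ is an interval of integers with least member $j$.
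In particular, $1$ is the root.

\begin{thm}\label{build}
{\bf Lemma:} For every integer $K\ge 3$, there are a schedule $R$, and a spider system with at most $F_{2K+1}(K)$ leaves, such that:
\begin{itemize}
\item[{\rm(a)}] every spider has $K$ feet, and $T_x\cap T_y$ is a vertical path for all adjacent $x,y$;
\item[{\rm(b)}] each leaf $v$ is a foot of exactly $K$ spiders, with heights $1=j_1(v)<\cdots<j_K(v)$, where $j_{k+1}(v)$ is a child of $j_k(v)$ in $R$ for $1\le k<K$;
\item[{\rm(c)}] if $j'$ is a child of $j$ in $R$, and $t$ is a node of height $j$, then at most one leaf below $t$ is a foot of a spider of height $j'$.
\end{itemize}
\end{thm}
\Proof
Given a spider system and a nonempty set $C$ of its leaves, to {\em join along $C$} means the following. Take disjoint copies of the system, one for each function $f:C\to\{1,\ldots,K\}$, and add a new root whose children are the
roots of the copies. For each $v\in C$ and each function $g:C\setminus\{v\}\to\{1,\ldots,K\}$, add a spider at the new root, whose feet are the copies of $v$ in the $K$ systems indexed by the extensions of $g$.
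Each copy of a member of $C$ is a foot of exactly one new spider, and no other leaf is a foot of a new spider. Distinct new spiders correspond to distinct axis-parallel lines in the grid $\{1,\ldots,K\}^C$, and so
at most one child is used by both.

For $k\ge 1$, define a procedure $\Grow(k,C)$, which changes the current system, as follows.
\begin{itemize}
\item Join along $C$, and let $v_1,\ldots,v_s$ be all the feet of the new spiders.
\item If $k>1$, then for $i=1,\ldots,s$ in turn, call $\Grow(k-1,C_i)$. Here $C_i$ is the set of leaves, of the system at that moment, that have been obtained from $v_i$ by copying zero or more times.
\end{itemize}
Start from the one-node tree, with no spiders, and call $\Grow(K,C)$ where $C$ consists of its one leaf. We will show that the resulting system is as required.

\Claim{1}{If $x\ge K$, and there are at most $x$ leaves when $\Grow(k,C)$ is called, then the call terminates with at most $F_{2k+1}(x)$ leaves.}
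After the first join, the number of leaves is at most $xK^x\le 2^{x2^x}\le F_2(F_2(x))\le F_3(x)$. This settles the case $k=1$. For $k>1$, let $y=F_3(x)$. There follow at most $y$ calls with parameter $k-1$. By induction
on $k$, the final number of leaves is at most the result of applying $F_{2k-1}$ a total of $y$ times to $y$; and this is
$F_{2k}(y)\le F_{2k}(F_{2k}(x))\le F_{2k+1}(x)$. This proves (1).

\bigskip

The bound on the number of leaves follows, and (a) holds by \ref{spider}. Number the calls $1,\ldots,L$ in the order in which they begin, and let $R$ be the tree in which the children of a call are the calls that it makes directly.
Then $R$ is a schedule. Call $j$ performs the $j$th join, and so creates the originals of all the spiders of height $j$.

For each node $t$ of height $j$ in the final tree $T$, the subtree $T[t]$, with the spiders rooted in it, is a copy of the system just after the $j$th join. For a leaf $v$ below $t$, let $v^{(j)}$ be the corresponding leaf of that system.
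Let $v_1,\ldots,v_s$ be the leaves listed in call $j$. Then $v$ is a foot of a spider of height $j$ if and only if $v^{(j)}\in\{v_1,\ldots,v_s\}$, and in that case the spider is unique. Moreover, if $j'$ is the $i$th child of $j$, then
$v$ is a foot of a spider of height $j'$ if and only if $v^{(j)}=v_i$. This gives (c). It also gives (b), because every leaf is a foot of a spider of height $1$, and every path of $R$ from the root to a leaf has $K$ vertices.
This proves \ref{build}.~\bbox

\begin{thm}\label{lower4}
{\bf Theorem:} Let $K\ge 3$, and let $G$ be the graph of a spider system as in \ref{build}. Then every multiplicative $4$-spanner of $G$ has at least $(K-2)|G|/48$ edges.
\end{thm}
\Proof
Let the tree be $T$, with $N$ leaves. By \ref{build}(a) and (b) there are also $N$ spiders, so $|G|=2N$. Let $H$ be a multiplicative $4$-spanner with $m$ edges.
The {\em top} and {\em bottom} of an edge $xy$ of $H$ are the top and bottom of the vertical path $T_x\cap T_y$.

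Let $\lambda$ be a leg of a spider $s$. An edge $sx$ of $H$ is {\em on $\lambda$} if $T_x$ contains a node of $\lambda$ different from $r(s)$. In that case $T_s\cap T_x$ is a subpath of $\lambda$, and so each edge is on at most two legs,
one for each end. For each edge on $\lambda$, we declare three numbers to be {\em marks} of $\lambda$: the heights of the top and bottom of the edge, and the height of $s$. Let $M(\lambda)$ be the set of marks of $\lambda$;
it is empty if no edge is on $\lambda$. Thus
\[
\sum_\lambda|M(\lambda)|\le 6m.
\]

This time, a {\em demand} is a pair $(v,k)$ where $v$ is a leaf and $2\le k\le K-1$. When $v$ is understood, we write $j_i$ for $j_i(v)$, and $t_i$ for the ancestor of $v$ with height $j_i$. The demand has
\begin{itemize}
\item {\em type A} if some leg with foot $v$ has a mark $h$ with $j_{k-1}<h<j_{k+1}$;
\item {\em type B} if some leg with foot below $t_{k-1}$ has the mark $j_k$;
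\item {\em type C} if some leg with foot below $t_k$ has the mark $j_k$, and also has a mark in $\beta(j_{k+1})$.
\end{itemize}

\Claim{1}{At most $24m$ demands have one of these types.}
For type A, the leg determines $v$, and the mark then leaves at most two possibilities for $k$. So at most $12m$ demands have type A.

For type B, the mark $j_k$ determines $k$ and $j_{k-1}$, by its position in $R$. The foot of the leg then determines $t_{k-1}$, and $v$ is determined by \ref{build}(c). So at most $6m$ demands have type B.

For type C, let $\lambda$ be the leg, and let $h$ be the least member of $M(\lambda)\cap\beta(j_{k+1})$. The vertices of $R$ that lie strictly between $j_k$ and $h$, on the path of $R$ joining them, belong to $\beta(j_{k+1})$ and are
smaller than $h$; so they are not in $M(\lambda)$. Hence $j_k$ is the lowest proper ancestor of $h$ in $R$ that belongs to $M(\lambda)$, and $j_{k+1}$ is the child of $j_k$ above $h$. Thus $(\lambda,h)$ determines $j_k$, $j_{k+1}$, $k$ and $t_k$,
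and so determines $v$, by \ref{build}(c). Consequently at most $6m$ demands have type C. This proves (1).

\bigskip

Now let $(v,k)$ be a demand that does not have type A. We will show that it has type B or C. Let $t=t_k$, let $c$ be the child of $t$ above $v$, and let $u$ be the spider with root $t$ and foot $v$.
Say that a vertex $x$ of $G$ {\em enters} if $T_x$ meets $T[c]$. By the Helly property, if two adjacent vertices both enter, their trees have a common node in $T[c]$.

Take a path of $H$ from $v$ to $u$ of length at most four. Let $a$ be the neighbour of $v$ on it, and $y$ the neighbour of $u$. If $y$ entered, then $uy$ would be on the leg of $u$ with foot $v$, making $j_k$ a mark of that leg, and the demand
would have type A. So $y$ does not enter. Since $v$ and $a$ do enter, the path has length three or four. Let $x$ be its third vertex; then either $x=y$, or $xy\in E(H)$.

Since $a\ne u$, and $a$ is a spider with foot $v$, its root is $t_i$ for some $i\ne k$. Let $\mu$ be the leg of $a$ with foot $v$. The edge $av$ is on $\mu$; and, since the demand does not have type A, no mark of $\mu$ lies strictly
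between $j_{k-1}$ and $j_{k+1}$.

\Claim{2}{If $x$ enters, then the demand has type B.}
In this case $x\ne y$. Since $T_x$ meets both $T[c]$ and $T_y$, which are disjoint, it contains $c$ and $t$. So $x$ is a spider; let $\lambda$ be its leg through $c$. The trees $T_a,T_x$ have a common node in $T[c]$, and so $xa$ is on $\lambda$.

If $r(x)=t$, then $j_k$ is the height of $x$, and so $j_k\in M(\lambda)$. If not, then every node of $T_x\cap T[t]$ other than $t$ lies in $T[c]$. Since $T_y$ meets $T_u\subseteq T[t]$, the Helly property applied to $T_x,T_y,T[t]$ shows that $t\in T_y$.
Hence $xy$ is on $\lambda$, with bottom $t$, and again $j_k\in M(\lambda)$.

Let $z$ be the bottom of $xa$; it is a node of $\lambda$ in $T[c]$. If $i<k$, then $z\in T_a\subseteq T[t_{k-1}]$. If $i>k$, then $ax$ is also on $\mu$, and so $z$ is an ancestor of $v$ whose height is a mark of $\mu$. This height
is less than $j_k$, and hence at most $j_{k-1}$. In either case $z$ is below $t_{k-1}$, and therefore so is the foot of $\lambda$. This proves (2).

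\Claim{3}{If $x$ does not enter, then the demand has type C.}
Since $T_a$ meets $T_x$, it is not contained in $T[c]$, and so $i>k$. Thus every node of $T_a\cap T[t]$ other than $t$ lies in $T[c]$. If $t\in T_x$, then $ax$ is on $\mu$ with bottom $t$, which is impossible since $j_k\notin M(\mu)$.
Hence $T_x$ meets $T_a$ outside $T[t]$, and does not contain $t$; and so $T_x$ is disjoint from $T[t]$.

Since $T_y$ meets $T[t]$, it follows that $x\ne y$; and since $T_y$ also meets $T_x$, it contains $t$ and the parent of $t$. So $y$ is a spider with $r(y)\succ t$. Let $\lambda$ be its leg through $t$. The foot of $\lambda$ is below $t$, and
$yu$ is on $\lambda$ with top $t$, so $j_k\in M(\lambda)$.

The trees $T_a,T_x,T_y$ pairwise intersect, and so have a common node. By \ref{build}(a), $T_a\cap T_y$ is a vertical path containing $t$; so the common node, not being in $T[t]$, is a proper ancestor of $t$.
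Let $z$ be the lowest ancestor of $t$ in $T_x$, and let $h$ be its height. Then $z\succ t$, and $z$ lies in both $\mu$ and $\lambda$.
Either $z=r(a)$, or $ax$ is on $\mu$ with bottom $z$. In both cases $h\in M(\mu)$ (in the first case, because $av$ is on $\mu$). Similarly, either $z=r(y)$, or $yx$ is on $\lambda$ with bottom $z$; and so $h\in M(\lambda)$.

Since $h\in M(\mu)$ and $j_k<h\le j_i$, we have $j_{k+1}\le h\le j_i$. But $\beta(j_{k+1})$ is an interval, and it contains $j_{k+1}$ and $j_i$ by \ref{build}(b). So $h\in\beta(j_{k+1})$. This proves (3).

\bigskip

There are $(K-2)N$ demands, and so (1), (2) and (3) give $(K-2)N\le 24m$. This proves \ref{lower4}.~\bbox

Finally, let $n$ be large, and let $K=\lfloor(\alpha(n)-3)/2\rfloor$. Since $2K+2<\alpha(n)$, the graph $G$ of \ref{lower4} satisfies
\[
|G|\le 2F_{2K+1}(K)\le F_{2K+2}(2K+2)\le n.
\]
Taking disjoint copies as before, we obtain $\mul_4(n)\ge (K-2)n/96=\Omega(n\alpha(n))$. Together with \ref{upper4}, this proves \ref{main4}.

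\begin{thebibliography}{99}

\bibitem{acim} D. Aingworth, C. Chekuri, P. Indyk and R. Motwani, ``Fast estimation of diameter and shortest paths (without matrix multiplication)'',
{\em SIAM J. Comput.} {\bf 28} (1999), 1167--1181.

\bibitem{as} N. Alon and B. Schieber, ``Optimal preprocessing for answering on-line product queries'', Technical Report 71/87, Tel Aviv University, 1987.

\bibitem{bs} E. Berger and P. Seymour, ``Bounded-diameter tree-decompositions'', {\em Combinatorica} {\bf 44} (2024), 659--674.

\bibitem{bcd} A. Brandst\"adt, V. Chepoi and F. F. Dragan, ``Distance approximating trees for chordal and dually chordal graphs'',
{\em J. Algorithms} {\bf 30} (1999), 166--184.

\bibitem{ch} T. M. Chan and Z. Huang, ``Constant-hop spanners for more geometric intersection graphs, with even smaller size'', arXiv:2303.16303.

\bibitem{cdy} V. Chepoi, F. F. Dragan and C. Yan, ``Additive sparse spanners for graphs with bounded length of largest induced cycle'',
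{\em Theoret. Comput. Sci.} {\bf 347} (2005), 54--75.

\bibitem{ct} J. B. Conroy and C. D. T\'oth, ``Hop-spanners for geometric intersection graphs'', arXiv:2112.07158.

\bibitem{cdkx} D. G. Corneil, F. F. Dragan, E. K\"ohler and Y. Xiang, ``Lower bounds on collective additive spanners'', arXiv:2504.18508.

\bibitem{dirac} G. A. Dirac, ``On rigid circuit graphs'', {\em Abh. Math. Sem. Univ. Hamburg} {\bf 25} (1961), 71--76.

\bibitem{ddgy} Y. Dourisboure, F. F. Dragan, C. Gavoille and C. Yan, ``Spanners for bounded tree-length graphs'',
{\em Theoret. Comput. Sci.} {\bf 383} (2007), 34--44.

\bibitem{dyl} F. F. Dragan, C. Yan and I. Lomonosov, ``Collective tree spanners of graphs'', {\em SIAM J. Discrete Math.} {\bf 20} (2006), 241--260.

\bibitem{gavril} F. Gavril, ``The intersection graphs of subtrees in trees are exactly the chordal graphs'',
{\em J. Combin. Theory Ser. B} {\bf 16} (1974), 47--56.

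\bibitem{ht} D. Harel and R. E. Tarjan, ``Fast algorithms for finding nearest common ancestors'', {\em SIAM J. Comput.} {\bf 13} (1984), 338--355.

\bibitem{hs} S. Hart and M. Sharir, ``Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes'',
{\em Combinatorica} {\bf 6} (1986), 151--177.

\bibitem{ps} D. Peleg and A. A. Sch\"affer, ``Graph spanners'', {\em J. Graph Theory} {\bf 13} (1989), 99--116.

\bibitem{yao} A. C. Yao, ``Space-time tradeoff for answering range queries'', {\em Proc. 14th ACM Symposium on Theory of Computing} (1982), 128--136.

\end{thebibliography}
\end{document}
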